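\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\tM}{\tilde M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\allowdisplaybreaks

\title{Sharp Thresholds and Optimal Rates\\ for the Maximal Lottery Urn}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take an urn with $N$ balls labeled with alternatives. In each round, a random voter compares two balls and the loser receives the label of the winner, except that with probability $r$ one ball receives a random label. Brandl and Brandt showed that the urn is usually close to a maximal lottery if first $r$ is chosen small and then $N$ large. We determine how the two parameters have to be related. As $N\to\infty$ and $r\to0$, the urn concentrates at the analytic center of the set of maximal lotteries if and only if $Nr\to\infty$ or there is a Condorcet winner. For every profile without a Condorcet winner for which the uniform lottery is not maximal, accuracy $\delta$ with failure probability $\tau$ takes $\Theta(\delta^{-3}\log\frac1\tau)$ balls and $\Theta(\delta^{-4}\log\frac1\delta\log\frac1\tau)$ rounds. The empirical distribution of collective decisions has a lower threshold. With four or more alternatives, it approaches the set of maximal lotteries for all profiles if and only if $Nr\log N\to\infty$.
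\end{abstract}

\section{Introduction}

Majorities can be cyclic, so that every alternative loses some pairwise vote. Randomization offers a way out. There is always a lottery to which no other lottery is preferred by an expected majority. These \emph{maximal lotteries} \cite{Fis84} are the equilibrium strategies of the symmetric zero-sum game of majority margins, and they are characterized by natural consistency conditions \cite{BBS16}.

Brandl and Brandt \cite{BB24} discovered that maximal lotteries can be approximated with an urn. It holds $N$ balls, each showing one of $d$ alternatives. A random voter is presented with two random balls. The alternative she prefers becomes the collective decision, and it overwrites the label of the other ball. With a small probability $r$, the \emph{mutation rate}, the round is used to give a random ball a random label instead. Their main theorem states that for all $\delta,\tau>0$ and every sufficiently small $r$, every sufficiently large urn is within distance $\delta$ of some maximal lottery in a $1-\tau$ fraction of the rounds.

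Someone who wants to run the process needs to know how many balls to use, which mutation rate to pick, and how long to wait. The theorem is silent on these points, and Brandl and Brandt give explicit bounds only for profiles with a Condorcet winner. They also point out that the conclusion breaks down if $r$ is too small relative to $1/N$ \cite[Remark 3]{BB24}. In this paper, we locate the point at which it breaks down and prove matching upper and lower bounds on the size of the urn and the waiting time.

\subsection{Two Thresholds and the Cost of Accuracy}

There are two senses in which the process can succeed. The \emph{urn distribution} may be close to a maximal lottery in most rounds, or only its \emph{temporal average} may be. The second suffices for the collective decisions to have the right frequencies. The two notions have different thresholds (Table~\ref{tab}). Between them, the urn keeps fluctuating and the decisions are nevertheless correct on average.

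\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Regime & Urn distribution & Temporal average\\
\midrule
$Nr\to\infty$ & concentrates at $p^*$ & converges to $p^*$\\
$Nr$ bounded, $Nr\log N\to\infty$ & does not concentrate at $p^*$ & approaches maximal lotteries\\
$Nr\log N$ bounded & does not concentrate at $p^*$ & can stay bounded away from them\\
\bottomrule
\end{tabular}
\caption{Profiles without a Condorcet winner, as $N\to\infty$ and $r\to0$. The maximal lottery $p^*$ is defined in Section~\ref{sec:ml}.}
\label{tab}
\end{table}

The two notions also differ in cost. Mutations bias the urn by an amount of order $r$, and they confine its fluctuations to order $(Nr)^{-1/2}$. Making both as small as $\delta$ takes on the order of $\delta^{-3}$ balls. For the temporal average, $O(\delta^{-1})$ balls are enough.

\subsection{Applications Beyond Collective Decision-Making}

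The process can also be read as a finite population whose members play a symmetric zero-sum game and imitate those who beat them. Our upper bounds hold for all such games, with any number of strategies and with no genericity assumption. They tell how many mutants per generation a population needs in order to stay near equilibrium, and how many it needs to be in equilibrium on average.

\medskip
Section~\ref{sec:model} sets up the model. Section~\ref{sec:results} states the theorems and sketches the proofs, which are completed in the Appendix. Profiles with a Condorcet winner are treated in Section~\ref{sec:cond}. Section~\ref{sec:disc} relates the results to earlier work and lists what remains open.

\section{The Model}\label{sec:model}

Let $[d]=\{1,\dots,d\}$ with $d\ge2$ be the set of alternatives and $\Delta$ the simplex of lotteries. We write $|x|$ for the $L^1$-norm, $e_i$ for the unit vectors, and $\one$ for the all-ones vector. A profile $R$ determines the matrix $M$, where $M_{ij}$ is the fraction of voters who prefer $i$ to $j$. As in \cite{BB24}, indifferences are resolved by a coin toss, so that $M_{ii}=0$ and $M_{ij}+M_{ji}=1$ for $i\ne j$. Let $\tM=M-M^\top$. Alternative $i$ is a \emph{Condorcet winner} if $\tM_{ij}>0$ for all $j\neq i$.

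\subsection{Maximal Lotteries}\label{sec:ml}

The \emph{regret} of a lottery $x$ is $\reg(x)=\max_i(\tM x)_i\ge0$. The set $\ML(R)$ of maximal lotteries consists of those with regret $0$. By Hoffman's error bound for linear inequalities \cite{Hof52},
\begin{equation}\label{eq:hoffman}
\min_{q\in\ML(R)}|x-q|\le C_R\reg(x)\qquad\text{for all }x\in\Delta,
\end{equation}
where $C_R$ stands for a constant that depends only on $R$.

By Tucker's theorem on skew-symmetric matrices \cite{Tuc56}, there is $\hat q\in\ML(R)$ such that all entries of $\hat q-\tM\hat q$ are positive. Let $S$ be its support. For every $q\in\ML(R)$, the nonpositive numbers $q^\top\tM\hat q$ and $\hat q^\top\tM q$ add up to $0$. Hence $q_j=0$ for $j\notin S$ and $(\tM q)_i=0$ for $i\in S$. In particular, $|S|=1$ if and only if there is a Condorcet winner. The \emph{analytic center} $p^*$ is the maximal lottery $q$ that maximizes
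\[
\sum_{i\in S}\log q_i+\sum_{j\notin S}\log(-\tM q)_j .
\]
It is unique by strict concavity. If there is only one maximal lottery, it is $p^*$.

\subsection{The Urn Process}

Fix $N$ and $r\in(0,\frac12]$. The urn process of \cite{BB24} is the Markov chain $X(n)$ on $\{x\in\Delta: Nx\in\mathbb Z^d\}$ that, for $i\neq j$, moves from $x$ to $x+(e_i-e_j)/N$ with probability
\[
\lambda_{ij}(x)=2(1-r)x_ix_jM_{ij}+\frac rdx_j
\]
and otherwise stays put. It is irreducible and aperiodic. Let $\pi$ be its stationary distribution and $\bar x$ the mean of $\pi$. Almost surely, the long-run fraction of rounds spent in a set $A$ is $\pi(A)$, and the temporal average $Z(n)=\frac1n\sum_{k<n}X(k)$ converges to $\bar x$.

The expected step from $x$ is $f(x)/N$, where
\[
f_i(x)=2(1-r)x_i(\tM x)_i+r\Big(\frac1d-x_i\Big).
\]
From \cite[Theorem 2]{BB24} we use that $f$ has a unique zero $p^{(r)}$ in $\Delta$ and that solutions of $y'=f(y)$ remain in $\Delta$. We abbreviate
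\[
m=r/d\qquad\text{and}\qquad\theta=Nr/d .
\]
Thus $\theta$ is the expected number of mutations to a given alternative in $N$ rounds.

\section{The Results}\label{sec:results}

Informally, our main result is this:
\begin{quote}
\emph{After about $N/r$ rounds, the urn is within $O(r+(Nr)^{-1/2})$ of $p^*$, with Gaussian tails. Unless there is a Condorcet winner, it is neither faster nor more concentrated than that.}
\end{quote}
The upper bound holds for all values of the parameters.

\begin{theorem}\label{thm:upper}
There are absolute constants $c,C>0$ such that for every profile, every $N$, all $r\in(0,\frac12]$ and $\delta\in(0,1]$, and every initial state,
\[
\P\big(|X(n)-p^{(r)}|>\delta\big)\le\exp\Big(Cd-\frac{cNr\delta^2}{d}\Big)\qquad\text{for all }n\ge C\,\frac{dN}{r}\log\frac2\delta .
\]
The same bound holds for $\pi(|x-p^{(r)}|>\delta)$. Moreover, $\reg(p^{(r)})\le r$ and $|p^{(r)}-p^*|\le C_Rr$.
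\end{theorem}

This implies the main theorem of \cite{BB24}, with a maximal lottery that does not depend on $r$. Any $r\le\delta/(2C_R)$ works, together with any $N\ge C'd(d+\log\frac1\tau)/(r\delta^2)$ for an absolute constant $C'$. The lower bound matches the upper bound for each individual profile.

\begin{theorem}\label{thm:lower}
Suppose that $R$ has no Condorcet winner. There are $c,C>0$, depending only on $R$, such that the following holds for all $N\ge C$, $r\in(0,\frac12]$, and $\delta\in(0,c]$.
\begin{enumerate}
\item[(i)] $\pi(|x-p^{(r)}|>\delta)\ge c\exp(-CNr\delta^2)$.
\item[(ii)] If $Nr\delta^2\ge1$, there is an initial state such that $\P(|X(n)-p^{(r)}|>\delta)\ge\frac12$ for all $n\le c\frac Nr\log\frac1\delta$.
\end{enumerate}
\end{theorem}

Brandl and Brandt showed that the entropy of $p^{(r)}$ relative to the current state decreases along solutions of $y'=f(y)$, and they transferred this to the urn by approximation on bounded time intervals. We apply the entropy to the Markov chain directly. For this, it has to be shifted so that a single ball changes it by only $O(1/\theta)$, even when some alternative is about to disappear. An exponential moment bound then gives Theorem~\ref{thm:upper}. The difficulty in Theorem~\ref{thm:lower} is that alternatives outside $S$ dissipate entropy much faster than those in $S$. We construct a test function in which their contribution enters with the opposite sign.

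The two theorems identify the exact range of parameters in which the urn finds $p^*$.

\begin{corollary}\label{cor:range}
Fix $R$ and a sequence of pairs $(N,r)$ with $N\to\infty$ and $r\to0$. Then $\pi(|x-p^*|>\delta)\to0$ for every $\delta>0$ if and only if $Nr\to\infty$ or $R$ has a Condorcet winner.
\end{corollary}

\begin{proof}
Since $p^{(r)}\to p^*$, Theorem~\ref{thm:upper} gives convergence along subsequences with $Nr\to\infty$. Along subsequences with $Nr$ bounded, convergence fails by Theorem~\ref{thm:lower}(i) if there is no Condorcet winner, and it holds by Proposition~\ref{prop:cond} below if there is one.
\end{proof}

They also determine the cost of a given accuracy. Call $(N,r,n)$ \emph{$(\delta,\tau)$-accurate} if $\P(|X(k)-p^*|>\delta)\le\tau$ for all $k\ge n$ and all initial states.

\begin{corollary}\label{cor:cost}
Fix a profile without a Condorcet winner for which the uniform lottery is not maximal. For sufficiently small $\delta$ and $\tau$, every $(\delta,\tau)$-accurate triple satisfies
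\[
N=\Omega\Big(\delta^{-3}\log\frac1\tau\Big)\qquad\text{and}\qquad n=\Omega\Big(\delta^{-4}\log\frac1\delta\,\log\frac1\tau\Big),
\]
and a single triple attains both bounds up to constant factors. If the uniform lottery is maximal, the same is true with $\delta^{-2}$ in place of both $\delta^{-3}$ and $\delta^{-4}$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:center} in the Appendix, $|p^{(r)}-p^*|=\Theta(r)$ in the first case and $p^{(r)}=p^*$ in the second. So Theorem~\ref{thm:upper} attains the bounds with $r=\Theta(\delta)$ and $r=\frac12$, respectively.

Conversely, accuracy implies $\pi(|x-p^*|>\delta)\le\tau$. We first note that this forces $N\to\infty$ as $\delta,\tau\to0$. If $N<1/\delta$, only one state $x$ is within $\delta$ of $p^*$. It contains two different labels because $|S|\ge2$, so it is left with probability at least $N^{-2}$. Stationarity then gives $(1-\tau)N^{-2}\le\tau$.

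Let $\eta=\max\{\delta,|p^{(r)}-p^*|\}$, so that $\pi(|x-p^{(r)}|>2\eta)\le\tau$. If $2\eta$ is at most the constant $c$ of Theorem~\ref{thm:lower}, we get $Nr\eta^2=\Omega(\log\frac1\tau)$. Otherwise, $r$ and $\eta$ are bounded below. In both cases $Nr\eta^2$ is large, and Theorem~\ref{thm:upper} gives $\pi(|x-p^{(r)}|\le\eta/2)>\frac12$. Hence $|p^{(r)}-p^*|\le\delta+\eta/2$, and thus $\eta\le2\delta$. It follows that $Nr\delta^2=\Omega(\log\frac1\tau)$, and that $r=O(\delta)$ if the uniform lottery is not maximal. Finally, Theorem~\ref{thm:lower}(ii) with $3\delta$ in place of $\delta$ gives $n=\Omega(\frac Nr\log\frac1\delta)$.
\end{proof}

We now turn to the temporal average, which is the subject of \cite[Corollary 1]{BB24}. It needs much less.

\begin{theorem}\label{thm:avg}
Let $N\ge2$ and $r\in(0,\frac12]$.
\begin{enumerate}
\item[(i)] If $Nr\ge4d$, then for every profile, initial state, $n\ge1$, and $\tau\in(0,1)$, with probability at least $1-\tau$,
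\[
\reg(Z(n))\le r+\frac Nn\log\frac{d(N+1)}\tau .
\]
\item[(ii)] For every profile, $\reg(\bar x)\le r+C_d/(Nr\log N)$, where $C_d$ depends only on $d$.
\item[(iii)] For every $d\ge4$, there is a profile with three voters that has the following property. For every $\Lambda>0$, there is $c>0$ such that $\reg(\bar x)\ge c$ whenever $N$ is sufficiently large and $Nr\log N\le\Lambda$.
\end{enumerate}
In particular, if $d\ge4$, $N\to\infty$, and $r\to0$, then $\bar x$ approaches $\ML(R)$ for every profile $R$ if and only if $Nr\log N\to\infty$.
\end{theorem}

The logarithm arises as follows. If an alternative has a positive margin against the urn on average, the logarithm of its number of balls tends to grow. This growth is interrupted only while the alternative is extinct, and a successful mutant appears after about $N/\theta$ rounds. The rest of the urn needs on the order of $N\log N$ rounds to react to a few new balls, which makes the interruptions negligible when $\theta\log N$ is large. Part (iii) is proved for the following profile.

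\begin{example}[Condorcet cycle with clones]\label{ex}
Divide the alternatives into groups $G_0,G_1,G_2$ of sizes $d-2$, $1$, and $1$. Three voters rank the groups as follows, with an arbitrary order inside $G_0$:
\[
G_2\succ G_1\succ G_0,\qquad G_0\succ G_2\succ G_1,\qquad G_1\succ G_0\succ G_2 .
\]
Maximal lotteries give probability $\frac13$ to each group. When mutations are rare, an urn filled with $G_2$ is invaded sooner than one filled with $G_0$, because mutations to $G_0$ are the most frequent. So $G_2$ is underrepresented. The main work is to show that long excursions in which all three groups coexist do not wash out this effect, however large $\Lambda$ is.
\end{example}

\begin{remark}[Collective decisions]
In state $x$, alternative $i$ wins a comparison with probability $x_i(1+(\tM x)_i)$. Since $\E_\pi f=0$, the long-run distribution of winners is $\bar x+\frac r{2(1-r)}(\bar x-\frac1d\one)$. This is within $2r$ of $\bar x$, so the threshold of Theorem~\ref{thm:avg} also applies to the decisions.
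\end{remark}

\begin{remark}[Guarantees that do not depend on the profile]
Let $r=\varepsilon/2$. By Theorem~\ref{thm:upper}, $O(d(d+\log\frac1\tau)\varepsilon^{-3})$ balls suffice for the urn distribution to have regret at most $\varepsilon$ with probability $1-\tau$. By Theorem~\ref{thm:avg}(i), the temporal average achieves this with $\lceil8d/\varepsilon\rceil$ balls and $O(d\varepsilon^{-2}\log\frac d{\varepsilon\tau})$ rounds. All constants here are absolute.
\end{remark}

\section{The Case of a Condorcet Winner}\label{sec:cond}

With a Condorcet winner, no lower bound on the mutation rate is needed. We use the comparison with a birth-and-death chain from \cite[Section 4]{BB24}, where it is carried out for $Nr\ge2d(1-r)$. The additional observation is that rare mutations make the urn linger at both ends of this chain, and that the two effects cancel.

\begin{proposition}\label{prop:cond}
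Let alternative $1$ be a Condorcet winner, $\alpha=\min_{j\neq1}\tM_{1j}$, $N\ge2$, and $Nr\le\Lambda$. There is $C$, depending only on $d$ and $\Lambda$, such that $\pi(x_1=l/N)\le N^C(1+\alpha)^{-(N-l)}$ for all $l$.
\end{proposition}

\begin{proof}
Let $\sigma_k=\pi(x_1=k/N)$. In stationarity, the number of balls of type $1$ moves from $k$ to $k+1$ as often as it moves back. Since $2M_{1j}\ge1+\alpha$ and $2M_{j1}\le1-\alpha$, this gives $\sigma_k\le\rho_k\sigma_{k+1}$ with
\[
\rho_k=\frac{k+1}{(1-r)(1+\alpha)k+\theta}\cdot\frac{(1-r)(1-\alpha)(N-k-1)+Nr}{N-k}.
\]
For $k\ge1$, we have $\rho_k\le(1+\alpha)^{-1}(1+\frac1k)(1+\frac{2\Lambda}{N-k})$. The product of the last two factors over $1\le k<N$ is bounded by a power of $N$. This proves the claim for $l\ge1$. For $l=0$, use in addition that $\rho_0\le1/\theta$ and $\rho_{N-1}\le4Nr$, so that $\rho_0\rho_{N-1}\le4d$.
\end{proof}

\section{Discussion}\label{sec:disc}

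\subsection{Equilibrium Learning}

The decay of relative entropy under replicator dynamics with mutation is known for deterministic dynamics \cite{BB24,ASI22}. Limits of their rest points as mutation vanishes are studied by Bauer, Broom, and Alonso \cite{BBA19}. Here, the curve $r\mapsto p^{(r)}$ turns out to be a central path in the sense of interior-point methods, and convergence of such paths to an analytic center is classical \cite{McL80}. We include a short proof of the version we need. Deriving tail bounds from the drift of an exponential goes back to Hajek \cite{Haj82}.

With $N$ of order $\sqrt{dn}$ and $r=4d/N$, Theorem~\ref{thm:avg}(i) gives regret of order $\sqrt{d/n}$ up to a logarithmic factor. This is comparable to the guarantee of the bandit algorithm Exp3 \cite{ACFS02}, which maintains real-valued weights.

\subsection{Evolutionary Game Theory}

Fudenberg and Imhof \cite{FI08} let the mutation rate vanish before the population grows, while Brandl and Brandt take the limits in the opposite order. Our results cover the joint limits in between. Besides \cite{BB24}, three papers are particularly close.

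\textbf{Wu, Gokhale, Wang, and Traulsen} \cite{WGWT12} ask how small the mutation rate must be for a population to be described by a Markov chain on its monomorphic states. They show that rates below $1/(N\log N)$ suffice, except in coexistence games.

\textbf{Yang, Rogers, and Dawes} \cite{YRD17} study the period of oscillations in a rock-paper-scissors model. Using simulations and asymptotic calculations, they find a crossover where $Nr\log N$ is of order one. The scale in Theorem~\ref{thm:avg} is therefore not new. What we add is that, above this scale, the temporal average is an approximate equilibrium in every symmetric zero-sum game, and that no constant multiple of the scale suffices.

\textbf{Barr\'e, Fernandez, and Panel} \cite{BFP22} consider three symmetric types with mutations along the cycle only, at a rate of order $1/N$. Their stationary distribution has product form and converges to a Dirichlet law, which shows the failure of concentration in that example. We do not have such a formula for the urn, but we use a product measure of the same form as a comparison measure in Appendix~\ref{app:nec}.

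\medskip
Some questions remain. Our upper and lower bounds match for each fixed profile, and we do not know whether the term $Cd$ in Theorem~\ref{thm:upper} is needed. Theorem~\ref{thm:avg}(iii) does not cover $d=3$. It also concerns the worst case over profiles, and individual profiles may tolerate smaller mutation rates.

\appendix
\section*{APPENDIX: Proofs}

Appendix~\ref{app:center} locates $p^{(r)}$. Appendix~\ref{app:upper} introduces the shifted entropy and proves Theorem~\ref{thm:upper}. Appendix~\ref{app:lower} refines these estimates near $p^{(r)}$ and proves Theorem~\ref{thm:lower}. The last two sections prove Theorem~\ref{thm:avg} and can be read on their own.

Constants $c,C>0$ may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. For a function $\Phi$ on the states, let
\[
L\Phi(x)=N\sum_{i\ne j}\lambda_{ij}(x)\Big(\Phi\big(x+\tfrac{e_i-e_j}N\big)-\Phi(x)\Big),
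\]
and define $\Gamma\Phi$ in the same way with squared differences. The expected change of $\Phi$ in one round is $L\Phi/N$, and $\E_\pi L\Phi=0$. Let $\lambda_i^+=\sum_{j\ne i}\lambda_{ij}$ and $\lambda_i^-=\sum_{j\ne i}\lambda_{ji}$ be the probabilities that type $i$ gains and loses a ball. We write $p=p^{(r)}$ and $B=2(1-r)\tM$.

\section{The Zero of the Vector Field}\label{app:center}

\begin{lemma}\label{lem:center}
We have $\reg(p)\le r$. With constants depending on $R$, $p_i\asymp1$ for $i\in S$, $p_j\asymp r$ for $j\notin S$, and
\[
\tfrac r5\,\big|p^*-\tfrac1d\one\big|\le|p-p^*|\le Cr .
\]
If the uniform lottery is maximal, it equals both $p$ and $p^*$.
\end{lemma}

\begin{proof}
Let $\epsilon=\frac r{2(1-r)}\in[\frac r2,r]$ and $s=\epsilon\one-\tM p$. The equation $f(p)=0$ says that $p_is_i=\epsilon/d$ for all $i$. So $s>0$, which gives $\reg(p)\le r$.

Let $v$ be the vector with entries $p_i$ for $i\in S$ and $s_j$ for $j\notin S$. For $q\in\ML(R)$, let $v(q)$ have entries $q_i$ for $i\in S$ and $(-\tM q)_j$ for $j\notin S$, and let $v^*=v(p^*)>0$. Skew-symmetry gives $q^\top s-p^\top\tM q=\epsilon$. After division by $\epsilon/d$, this reads
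\begin{equation}\label{eq:central}
\sum_i v_i(q)/v_i=d .
\end{equation}
Hence $v_i^*/d\le v_i\le2$ for all $i$, which proves the claims about the entries of $p$.

Optimality of $p^*$ implies $\sum_i(v_i(q)-v_i^*)/v_i^*\le0$, and \eqref{eq:central} implies $\sum_i(v_i(q)-v^*_i)/v_i=0$. Subtracting, we get $\langle v(q)-v^*,v-v^*\rangle\le0$ for the inner product with weights $1/(v_iv_i^*)\asymp1$. So $\|v-v^*\|\le\|v-v(q)\|$ in the associated norm. By \eqref{eq:hoffman}, we can choose $q$ so that the right-hand side is $O(r)$. Thus $|p-p^*|=O(r)$.

For the lower bound, note that $\epsilon(p_i-\frac1d)=p_i(\tM p)_i-p_i^*(\tM p^*)_i$. Hence $\epsilon|p-\frac1d\one|\le2|p-p^*|$, and so $\epsilon|p^*-\frac1d\one|\le(2+\epsilon)|p-p^*|$. Finally, if the uniform lottery is maximal, then $\tM\one=0$. It is then the zero of $f$ for every $r$, and so it equals $p^*$.
\end{proof}

\section{The Upper Bound}\label{app:upper}

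All constants in this section are absolute. Let $z=x-p$ and $\gamma_i=m/p_i$. Since $f(p)=0$, we have $\gamma_i=r-(Bp)_i\le2$ and
\begin{equation}\label{eq:rates}
\lambda_i^+-\lambda_i^-=x_i(Bz)_i-\gamma_iz_i,\qquad\lambda_i^++\lambda_i^-\le2x_i+m .
\end{equation}
Let $\kappa=1/120$ and assume $N\ge240d$. We shift the state and the target by the same amount:
\[
h_i=\kappa mp_i+\frac1{\kappa N},\qquad y_i=x_i+h_i,\qquad q_i=p_i+h_i,\qquad w_i=\frac{q_i}{y_i}.
\]
The vectors $y$ and $q$ have the same sum $\Sigma\in[1,2]$. Define
\[
D_i=z_i-q_i\log\frac{y_i}{q_i},\qquad\cE_i=\gamma_i\frac{z_i^2}{y_i},\qquad D=\sum_iD_i,\qquad\cE=\sum_i\cE_i .
\]
So $D$ is the entropy of $q$ relative to $y$, and $\cE$ is the rate at which mutations dissipate it.

\begin{lemma}\label{lem:drift}
Let $\bar I_i=(\lambda_i^++\lambda_i^-)q_i/(Ny_i^2)$ and $J_i=h_iz_i(Bz)_i/y_i$.
\begin{enumerate}
\item[(a)] $0\le D_i\le z_i^2/y_i$, $\ |z|^2\le4D$, and $D+D^2/4\le\cE/m$.
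\item[(b)] $w_i\le2+4\cE_i/m$ and $\bar I_i\le6w_i/N+4\kappa\cE_i$.
\item[(c)] $LD_i=z_i(Bz)_i-\cE_i-J_i+I_i$ with $\bar I_i/3\le I_i\le\bar I_i$.
\item[(d)] $LD\le-\frac34\cE+\frac CN\sum_i(1+w_i)$.
\item[(e)] If $\theta\ge1$, any sum $D'$ of some of the $D_i$ changes by at most $C/\theta$ per round and satisfies $\Gamma D'\le\frac C\theta(\cE+d/N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim follows from $1-1/t\le\log t\le t-1$, and the second is Pinsker's inequality for $q/\Sigma$ and $y/\Sigma$. By Jensen's inequality, $e^{D/\Sigma}\le\sum_iq_i^2/(\Sigma y_i)=1+\sum_iz_i^2/(\Sigma y_i)$. So $D+D^2/4\le\sum_iz_i^2/y_i\le\cE/m$.

(b) Call $i$ \emph{depleted} if $y_i<q_i/2$. If $i$ is not depleted, then $w_i\le2$ and $m\le2p_i\le4y_i$, so that $\bar I_i\le6w_i/N$ by \eqref{eq:rates}. If $i$ is depleted, then $|z_i|\ge q_i/2$, and so $w_i\le4\cE_i/m$. Using $Ny_i\ge1/\kappa$, we get $\bar I_i\le2w_i/N+\kappa mw_i\le2w_i/N+4\kappa\cE_i$.

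(c) Let $t=\pm1/(Ny_i)$, so that $|t|\le\kappa$. When $x_i$ changes by $\pm1/N$, $D_i$ changes by
\begin{equation}\label{eq:step}
z_it+q_i\big(t-\log(1+t)\big).
\end{equation}
The second term lies between $q_it^2/3$ and $q_it^2$. Now use \eqref{eq:rates} and $x_i=y_i-h_i$.

(d) The terms $z_i(Bz)_i$ add up to $0$. We have $|(Bz)_i|\le2|z|\le4$ and $|z_i|/y_i\le\max\{1,w_i\}$. Hence
\[
\sum_i|J_i|\le2\kappa m|z|\sum_i\frac{p_i|z_i|}{y_i}+\frac4{\kappa N}\sum_i(1+w_i).
\]
The depleted $i$ contribute at most $16\kappa\cE$ to the first term. The others contribute at most $4\kappa m|z|^2$, which is at most $8\kappa\cE$ because $|z|^2\le(\cE/m)\sum_ip_iy_i$ by the Cauchy--Schwarz inequality. Together with (b), this proves (d), since $28\kappa\le\frac14$.

(e) Since $y_i\ge h_i\ge\kappa mp_i$, we have $w_i\le1+1/(\kappa m)$. So $|z_it|$ and $q_it^2$ are at most $C/\theta$. Each round changes at most two coordinates, so \eqref{eq:step} gives
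\[
\Gamma D'\le4\sum_i\Big(\frac{(2y_i+m)z_i^2}{Ny_i^2}+\frac C\theta\bar I_i\Big).
\]
The first summand equals $(2p_i+mp_i/y_i)\cE_i/\theta\le C\cE_i/\theta$. The second is bounded by (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The claims about $p^{(r)}$ are part of Lemma~\ref{lem:center}. For the tail bound, we may assume that $\theta$ exceeds a large absolute constant, since otherwise the right-hand side is at least $1$ for suitable $C$. Then $N\ge240d$, and Lemma~\ref{lem:drift}(b) and (d) give
\begin{equation}\label{eq:global}
LD\le-\tfrac12\cE+Cd/N .
\end{equation}
Let $\beta=c_0\theta$ for a small constant $c_0$, and let $\varphi(t)=t+t^2/4$. Using $e^t\le1+t+t^2$ for $|t|\le1$ and Lemma~\ref{lem:drift}(a) and (e), we obtain
\[
Le^{\beta D}\le e^{\beta D}\big(\beta LD+\beta^2\,\Gamma D\big)\le\frac{\beta m}4e^{\beta D}\big(a-\varphi(D)\big),\qquad\text{where }a=C_1d/\theta .
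\]
Let $\eta=m/(4N)$ and $b_n=\beta^{-1}\log\E e^{\beta D(X(n))}$. The function $W\mapsto W\varphi(\beta^{-1}\log W)$ is convex on $[1,\infty)$. So Jensen's inequality gives $b_{n+1}\le b_n+\eta(a-\varphi(b_n))$.

Put $\xi_n=b_n-a$. If $\xi_n\le0$, then $\xi_{n+1}\le(1-\eta)\xi_n\le0$. If $\xi_n$ and $\xi_{n+1}$ are positive, then $\xi_{n+1}\le\xi_n-\eta\varphi(\xi_n)$, which implies
\[
\frac1{\xi_{n+1}}+\frac14\ge(1+\eta)\Big(\frac1{\xi_n}+\frac14\Big).
\]
Hence $\xi_n\le4/((1+\eta)^n-1)$ for every initial state. This is at most $\delta^2/8$ once $n\ge C\eta^{-1}\log\frac2\delta$. For such $n$, Markov's inequality yields
\[
\P(|X(n)-p|>\delta)\le\P\big(D(X(n))\ge\delta^2/4\big)\le\exp\big(\beta a-\beta\delta^2/8\big),
\]
as claimed. Letting $n\to\infty$ gives the bound for $\pi$.
\end{proof}

\section{The Lower Bounds}\label{app:lower}

We keep the notation of Appendix~\ref{app:upper}. Now $R$ has no Condorcet winner, so $|S|\ge2$. Constants may depend on $R$, and $N$ is large. Let
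\[
V=\sum_{i\in S}D_i,\qquad Q=\sum_{j\notin S}D_j,\qquad\cF=\sum_{j\notin S}\cE_j .
\]
We give the proofs for $r\le r_0$, where $r_0$ is a sufficiently small constant. Smallness of $r_0$ is used only to bound $Q$ and to absorb multiples of $r\cF$. For $r>r_0$, all $p_i$ are at least $r_0/(2d)$. The same proofs then apply with $S$ replaced by $[d]$, with $Q=\cF=0$, and with constants that depend on $r_0$.

\begin{lemma}\label{lem:local}
There are $\eta,\rho_0,c_1,C>0$ such that the following holds on $\{D\le\rho_0\}$ if $r$ is sufficiently small and $N$ is sufficiently large. Here $U=V-\eta Q$.
\begin{enumerate}
\item[(a)] $V\asymp\sum_{i\in S}z_i^2$, $\ Q\le C\cF$, and $\Gamma V\le C(V+N^{-2})/N$.
\item[(b)] $LD\le C/N-\cF/2$.
\item[(c)] $LU\ge c_1(1/N+\cF)-CrV$ and $|LV|\le C/N+c_1\cF/3+CrV$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\rho_0$, the state is close to $p$. By Lemma~\ref{lem:center}, the numbers $x_i$, $1-x_i$, $y_i$, and $q_i$ are then of order $1$ for $i\in S$. As $\lambda_i^++\lambda_i^-\ge x_i(1-x_i)$, we get $I_i\asymp1/N$ for $i\in S$. For $j\notin S$, we have $\gamma_j\asymp1$ and $q_j=O(r+1/N)$. Part (a) now follows from Lemma~\ref{lem:drift}(a) and \eqref{eq:step}.

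For $j\notin S$ and any fixed $\kappa'>0$, we have $w_j/N\le C/N+\kappa'\cE_j$. If $\theta\ge4/\kappa'$, this is Lemma~\ref{lem:drift}(b). Otherwise, $w_j\le1+\kappa Np_j=O(1)$. With Lemma~\ref{lem:drift}(b) and (d), this proves (b) and shows that $I_j\le C/N+\cE_j/4$.

For (c), let $\epsilon\in(0,1)$ and $\xi=\epsilon(\cF+1/N)+rV/\epsilon$. The constants in this paragraph do not depend on $\epsilon$. For $j\notin S$,
\[
|z_j||z|\le\epsilon\cE_j+Cy_j|z|^2/\epsilon\qquad\text{and}\qquad y_j\le2q_j+4z_j^2/y_j=O(r+1/N+\cE_j).
\]
Moreover, $|z|^2\le4\min\{\rho_0,V+C\cF\}$. So $|z_j||z|=O(\xi)$ if $\rho_0,r\le\epsilon^2$. This bounds $z_j(Bz)_j$ and $J_j$ for $j\notin S$, and by skew-symmetry it also bounds $\sum_{i\in S}z_i(Bz)_i$. For $i\in S$, both $\cE_i$ and $J_i$ are $O((r+1/N)|z|^2)=O(\xi)$. Lemma~\ref{lem:drift}(c) therefore gives
\[
LV=\sum_{i\in S}I_i+O(\xi),\qquad LQ\le\frac CN-\frac34\cF+O(\xi).
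\]
Choosing first $\eta$ and then $\epsilon$ small enough proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(i)]
We may assume that $N\delta^2$ exceeds any given constant $K_0$. Indeed, otherwise we increase $\delta$ to $\sqrt{K_0/N}$, which costs only a constant factor in the bound. Let $\rho=K\delta^2$ for a large constant $K$, and define
\[
\phi=U-\frac{V^2}{2\rho},\qquad\cN=\{\phi>-\rho\},\qquad\cB=\{|z|\le\delta\}.
\]
We have $\phi\le\rho/2$ everywhere.

\emph{Step 1: Lemma~\ref{lem:local} applies on $\cN$ and on $\cB$.} On $\cN$, we have $V<3\rho$ and $\eta Q<3\rho/2$. On $\cB$, we have $V\le C\rho/K$, and for $j\notin S$,
\[
D_j\le\delta+(p_j+h_j)\log(1+p_j/h_j)\le\delta+p_j+p_j\log\big(1+\tfrac1{\kappa m}\big)=\delta+O(r\log\tfrac1r).
\]
So $D\le\rho_0$ on both sets if $\delta$ and $r_0$ are small.

\emph{Step 2: The drift of $\phi$.} We have $L\phi=LU-(V/\rho)LV-\Gamma V/(2\rho)$. For large $K$, Lemma~\ref{lem:local} gives
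\begin{equation}\label{eq:phi}
L\phi\ge-C(1/N+r\rho)\ \text{ on }\cN,\qquad L\phi\ge\frac{c_1}2(1/N+\cF)-CrV\ \text{ on }\cB .
\end{equation}
Let $\Gamma_S\phi$ be the part of $\Gamma\phi$ that comes from transitions between two types $i,k\in S$. On $\cB$, such a transition leaves $Q$ unchanged and changes $V$ by $\frac1N(z_i/y_i-z_k/y_k)+O(N^{-2})$. It changes $\phi$ by the same amount up to a factor in $[\frac12,2]$. Furthermore, $\lambda_{ik}+\lambda_{ki}\ge c$, and
\[
\frac12\sum_{i,k\in S}y_iy_k\Big(\frac{z_i}{y_i}-\frac{z_k}{y_k}\Big)^2=\sum_{i\in S}y_i\sum_{i\in S}\frac{z_i^2}{y_i}-\Big(\sum_{j\notin S}z_j\Big)^2\ge cV-C\cF .
\]
Hence $N\,\Gamma_S\phi\ge cV-C\cF-CN^{-2}$ on $\cB$.

\emph{Step 3: The test function.} Let $\beta=K_1Nr$ and $\Phi=\max\{e^{\beta\phi}-e^{-\beta\rho},0\}$. Outside $\cN$, $\Phi$ is at its minimum, so $L\Phi\ge0$. On $\cN$, convexity and \eqref{eq:phi} give
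\[
L\Phi\ge Le^{\beta\phi}\ge\beta e^{\beta\phi}L\phi\ge-C\beta e^{\beta\rho/2}(1/N+r\rho).
\]
On $\cB\cap\cN$, transitions within $S$ change $\beta\phi$ by $O(K_1(\delta+1/N))$, which is at most $1$ for small $\delta$. For these transitions we use $e^t\ge1+t+t^2/3$ and obtain
\[
L\Phi\ge\beta e^{\beta\phi}\big(L\phi+\tfrac\beta3\Gamma_S\phi\big)\ge c\beta e^{-\beta\rho}/N .
\]
Here $K_1$ is chosen large enough to cancel the term $CrV$ in \eqref{eq:phi}, and then $r_0$ is chosen small enough to absorb the resulting multiple of $r\cF$. Now $\E_\pi L\Phi=0$ implies
\[
\pi(\cB\cap\cN)\le C(1+Nr\rho)e^{3\beta\rho/2}\,\pi(\cB^c)\le Ce^{CNr\delta^2}\pi(\cB^c).
\]

\emph{Step 4: The rest of $\cB$.} On $\cB\setminus\cN$, we have $V\le2\rho$ and hence $\eta Q\ge\rho$, so that $\cF\ge c\rho$. The drift of $\min\{D,\rho_0\}$ is at most $LD$ on $\{D\le\rho_0\}$ and at most $0$ elsewhere. So Lemma~\ref{lem:local}(b) gives $\E_\pi[\cF;D\le\rho_0]\le C/N$. Therefore $\pi(\cB\setminus\cN)\le C/(N\rho)\le\frac12$. Together with Step 3, this yields $\frac12\le(1+Ce^{CNr\delta^2})\pi(\cB^c)$.
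\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(ii)]
Since $\theta\ge1/(d\delta^2)$ is large, \eqref{eq:global} holds. Pick distinct $i,k\in S$ and start within $O(1/N)$ of $p+a(e_i-e_k)$ for a small constant $a>0$. Then initially $Q=O(1/N)$, $D\le\rho_0/2$, and $U\ge c$. Let $n_1=c'\frac Nr\log\frac1\delta$ for a small constant $c'$, and note that $n_1/N^2\le\delta^2\log\frac1\delta$.

By \eqref{eq:global}, $\E\sum_{n<n_1}\cE(X(n))/N=O(1)$. By Lemma~\ref{lem:drift}(e), the martingale parts of $D(X(n))$ and $U(X(n))$ therefore have variance $O(1/\theta)=O(\delta^2)$ up to round $n_1$. Kolmogorov's inequality shows that, with probability at least $\frac12$, both remain bounded by $C_2\delta$ in absolute value.

On this event, \eqref{eq:global} implies that $D\le\rho_0$ up to round $n_1$. There, Lemma~\ref{lem:local} gives $LU\ge-C_3rU$, because $V\le U+C\cF$ and $r$ is small. Let $Y_n$ be $U(X(n))$ minus its martingale part plus $C_2\delta$. Then $Y_n-2C_2\delta\le U(X(n))\le Y_n$ and $Y_{n+1}\ge(1-C_3r/N)Y_n$. For small $c'$ and all $n\le n_1$, it follows that
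\[
C|X(n)-p|^2\ge U(X(n))\ge c\sqrt\delta-2C_2\delta .
\]
For small $\delta$, this implies $|X(n)-p|>\delta$.
\end{proof}

\section{Upper Bounds for the Temporal Average}

Fix an alternative $i$ and let $k=Nx_i$ be its number of balls. Then
\begin{equation}\label{eq:bd}
N\lambda_i^+=k\,b(x)+\theta\qquad\text{and}\qquad N\lambda_i^-=k\,a(x),
\end{equation}
where $b(x)=2(1-r)(Mx)_i-m\le2$ and $a(x)=2(1-r)(M^\top x)_i+r-m\ge0$. Let $g(x)=b(x)-a(x)=(Bx)_i-r$.

\begin{proof}[Proof of Theorem~\ref{thm:avg}(i)]
Let $F=1/(k+1)$. Since $\theta\ge4$,
\[
\frac{LF}F\le-\frac{kb+\theta}{k+2}+a=-g+\frac{2b-\theta}{k+2}\le-g .
\]
So $F(X(n))\exp\big(\frac1N\sum_{l<n}g(X(l))\big)$ is a supermartingale that starts at most at $1$. As $F\ge1/(N+1)$ and $g$ is affine, Markov's inequality shows that $\frac nNg(Z(n))\le\log\frac{d(N+1)}\tau$ with probability at least $1-\tau/d$. Take a union bound over $i$ and use $2(1-r)\ge1$.
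\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}(ii)]
For $\theta\ge4$, let $n\to\infty$ in (i). So assume $\theta<4$, in which case $r=O(1/N)$. Constants may depend on $d$.

In this proof, $X(t)$ is the continuous-time chain with generator $L$, started from $\pi$, and $k_t=NX_i(t)$. Let $T=\frac1{20}\log N$, and let $y$ solve $y'=f(y)$ with $y(0)=X(0)$. The map $f$ is $5$-Lipschitz on $\Delta$, and the martingale part of $X(t)$ has expected norm at most $\sqrt{2dt/N}$. By Gr\"onwall's inequality,
\begin{equation}\label{eq:gronwall}
\E\big[|X(t)-y(t)|\,\big|\,X(0)\big]\le e^{5T}\sqrt{2dT/N}=O(N^{-1/5})\qquad\text{for }t\le T .
\end{equation}
Let $b_t=2(My(t))_i$ and $a_t=2(M^\top y(t))_i$, which lie in $[0,2]$. Define
\[
G=\int_0^T(b_t-a_t)\,dt\qquad\text{and}\qquad Y=G+\log(k_0+1)-\log(k_T+1).
\]
So $Y$ measures how far the growth of type $i$ falls short of its margin against the urn. By stationarity and \eqref{eq:gronwall}, $\E Y=\E G=2T\big((\tM\bar x)_i+O(N^{-1/5})\big)$. It thus suffices to show that $\E Y=O(1/\theta)$.

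Condition on $X(0)$. We use the generating function of a linear birth-and-death process with time-dependent rates \cite{Ken48}. For $v\in(0,1]$, let $w$ solve $w'=(1-w)(b_tw-a_t)$ on $[0,T]$ with $w(T)=1-v$. The solution stays in $[0,1)$, because $w\equiv1$ is a solution and $w'\le0$ at $w=0$. Put $u=1-w$ and
\[
F(t,k)=w(t)^k\exp\Big(-\theta\int_t^Tu\Big).
\]
If the rates in \eqref{eq:bd} were $kb_t+\theta$ and $ka_t$, we would have $(\partial_t+L)F=0$. Since $kuw^{k-1}\le1$, the true rates give $|(\partial_t+L)F|\le C(|X(t)-y(t)|+r)$. Hence
\begin{equation}\label{eq:gf}
\E\big[(1-v)^{k_T}\mid X(0)\big]\le(1-u(0))^{k_0}\exp\Big(-\theta\int_0^Tu\Big)+O(TN^{-1/5}).
\end{equation}
Moreover, $(\log u)'=a_t-b_t+b_tu$, and so $2\int_0^Tu\ge G-\log(u(0)/v)$.

Given $s>0$, choose $v=e^{s-G}/(k_0+1)$. The event $Y\ge s$ is the event $k_T+1\le1/v$. It is empty if $v>1$. Otherwise, it implies $(1-v)^{k_T}\ge1/e$. If $u(0)(k_0+1)\ge e^{s/2}$, then $k_0u(0)\ge s/2$ and $(1-u(0))^{k_0}\le e^{-s/2}$. If not, then $\log(u(0)/v)\le G-s/2$ and $\int_0^Tu\ge s/4$. So \eqref{eq:gf} yields
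\[
\P(Y\ge s)\le C\big(e^{-s/2}+e^{-\theta s/4}+TN^{-1/5}\big).
\]
Since $Y\le C\log N$, integrating over $s$ gives $\E Y\le C(1+1/\theta)=O(1/\theta)$.
\end{proof}

\section{The Lower Bound for the Temporal Average}\label{app:nec}

We prove Theorem~\ref{thm:avg}(iii) for the profile of Example~\ref{ex}. Assume $Nr\log N\le\Lambda$. Constants may depend on $d$ and $\Lambda$, and $o(1)$ refers to $N\to\infty$, uniformly in $r$.

In this section, indices are taken modulo $3$, $n_i$ is the number of balls in group $G_i$, and $x_i=n_i/N$. The vector $n=(n_0,n_1,n_2)$ is a Markov chain, and we write $\pi$ for its stationary distribution. Under $L$, a ball moves from group $j$ to group $i$ at rate $n_j(c_{ij}n_i+\theta_i)/N$, where
\[
c_{i+1,i}=\tfrac43(1-r),\qquad c_{i,i+1}=\tfrac23(1-r),\qquad\theta_0=(d-2)\theta,\qquad\theta_1=\theta_2=\theta .
\]
We call a state a \emph{corner}, an \emph{edge state}, or \emph{interior} if one, two, or three groups are present. The first step is to bound the time spent away from the corners.

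\begin{lemma}\label{lem:density}
The total probability $\nu$ of the corners is at least $c$. An edge state with groups $i$ and $j$ has probability $O(\theta N/(n_in_j))$, and an interior state has probability $O(\theta^2N/(n_0n_1n_2))$.
\end{lemma}

\begin{proof}
Consider an edge state $n$ with groups $j$ and $j+1$. Without mutations, $n_{j+1}$ performs a random walk that steps up with probability $\frac23$ and jumps at rate at least $n_jn_{j+1}/N$. With probability at least $\frac13$, it reaches $N$ without returning to its starting point. It visits each value at most three times on average, so it is absorbed in expected time $O(\log N)$. Mutations arrive independently at rate $Nr\le\Lambda/\log N$. So with probability at least $c$, the true chain goes from $n$ to a corner before it returns to $n$. In stationarity, such passages occur at rate at least $c\,\pi(n)n_jn_{j+1}/N$, while corners are entered and left at rate at most $Nr\nu$. Hence
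\begin{equation}\label{eq:edge}
\pi(n)\le C\nu\theta N/(n_jn_{j+1}).
\end{equation}

Let $a=3Nr$, which is less than $1$ for large $N$. Define $\mu(n)=\prod_i\omega(n_i)$, where $\omega(0)=1$ and $\omega(k)=a(a+1)\cdots(a+k-1)/k!$. Since $a\log N\le3\Lambda$, we have $\omega(k)\asymp\theta/k$ for $1\le k\le N$. Note that $c_{ij}a\ge\theta_i$. Under $\mu$, the inflow minus the outflow at an interior state $n$ is $\mu(n)/N$ times
\begin{align*}
&\sum_{i\ne j}\Big[\frac{n_i(n_j+a)}{n_i-1+a}\big(c_{ij}(n_i-1)+\theta_i\big)-n_j(c_{ij}n_i+\theta_i)\Big]\\
&\qquad=a\sum_{i\neq j}c_{ij}(n_i-n_j)+\sum_{i\ne j}(c_{ij}a-\theta_i)\Big(n_j-\frac{n_i(n_j+a)}{n_i-1+a}\Big).
\end{align*}
The first sum vanishes by cyclic symmetry, and the second is nonpositive. Under $\pi$, inflow and outflow are equal. So if $\pi/\mu$ is maximal at an interior state, it is also maximal at all neighbors of that state. Hence the maximum is attained at a corner or an edge state. At those states, $\pi/\mu\le C\nu N/\theta$ by $\pi(n)\le\nu$ and \eqref{eq:edge}, respectively.

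This proves the stated bounds with an additional factor $\nu$. Summing over all states gives $1\le C\nu(1+\theta\log N+\theta^2\log^2N)\le C\nu$.
\end{proof}

Write $[A]$ for the indicator of $A$, and let
\[
\varepsilon(n)=\theta+\sum_{i:\,n_i\ge1}\frac1{n_i}+\sum_{i<j}x_ix_j .
\]
Summing the bounds of Lemma~\ref{lem:density} shows that $\E_\pi\varepsilon=O(\theta+1/N)=o(1)$ and that $1-\nu=O(\theta\log N)$. Define
\[
P_j=\E_\pi\big(x_j[n_{j+1}=0]\big).
\]
Roughly, $P_j$ is the fraction of time in which group $j$ fills the urn and the group that beats it is extinct. We derive three relations from $\E_\pi L\Phi=0$.

\begin{lemma}\label{lem:balance}
For every $j$,
\begin{enumerate}
\item[(a)] $\E_\pi(x_{j-1}-x_{j+1})=\E_\pi\big((x_{j-1}-x_{j+1})[n_j=0]\big)+o(1)$,
\item[(b)] $\E_\pi\big(x_j[n_{j-1}=0]\big)=P_j+o(1)$, and
\item[(c)] $\theta_{j+1}P_j=\theta_{j+2}P_{j+1}+o(\theta)$.
\end{enumerate}
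\end{lemma}

\begin{proof}
The arguments are invariant under rotation of the indices, so let $j=1$. Put $\alpha=\frac23(1-r)$ and $g_i=\alpha(x_{i-1}-x_{i+1})$. Comparisons give $n_i$ the drift $n_ig_i$.

(a) This follows from $L\log(n_1+1)=g_1[n_1\ge1]+O(\varepsilon)$.

(b) Let $\Psi=\log\big(1+\frac N{(n_0+1)(n_2+1)}\big)$ and $\zeta=\frac N{N+(n_0+1)(n_2+1)}$. As a function of $k=n_0+1$ and $l=n_2+1$, $\Psi$ has first derivatives $-\zeta/k$ and $-\zeta/l$, and second derivatives of order $1/k^2$, $1/(kl)$, and $1/l^2$. So
\[
L\Psi=-\zeta\big(g_0[n_0\ge1]+g_2[n_2\ge1]\big)+O(\varepsilon).
\]
If $n_0,n_2\ge1$, then $\zeta|g_0+g_2|\le\zeta(x_0+x_2)\le1/n_2+1/n_0$. If $n_0=0<n_2$, then $\zeta g_2=\alpha x_1+O(\varepsilon)$. If $n_2=0<n_0$, then $\zeta g_0=-\alpha x_1+O(\varepsilon)$. Hence $L\Psi=\alpha x_1([n_2=0]-[n_0=0])+O(\varepsilon)$ in all states, which proves (b).

(c) Let $\psi(x)=\frac{3-x}{3+x}$ and
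\[
\Phi=(1-x_0)FH,\qquad\text{where }F=1-2^{-n_2}\text{ and }H=\psi(x_2)^{n_0}.
\]
The function $\Phi$ approximates the probability that, without further mutations, group $2$ takes over and group $0$ dies out. Put $t=n_0n_2/N$, so that $H\le e^{-2t/3}$. We claim that
\begin{equation}\label{eq:flux}
L\Phi=\tfrac12\theta_2x_1[n_2=0]-\tfrac12\theta_0x_2[n_0=0]+O(\theta\varepsilon)+O\big(x_0(1-x_0)e^{-t/2}[n_2\ge1]\big).
\end{equation}

If $n_2=0$, then $\Phi=0$. Only a mutation to group $2$ changes this. It occurs at rate $\theta_2$ and leads to the value $\frac12x_1+O(\varepsilon)$.

If $n_0=0<n_2$, then $\Phi=F$. Comparisons between groups $1$ and $2$ give $F$ no drift, because $n_2$ moves up twice as often as down. A mutation to group $0$ occurs at rate $\theta_0$ and changes $\Phi$ by $\psi(x_2)-1+O(1/n_2)=-\frac12x_2+O(\varepsilon)$. Other mutations change it by $O(2^{-n_2})$.

Now let $n_0,n_2\ge1$. A mutation changes $\Phi$ by $O(1/N+2^{-n_2}+(x_0+x_2)H)=O(1/n_0+1/n_2)$, so mutations contribute $O(\theta\varepsilon)$. Comparisons change the factor $1-x_0$ by $1/N$ at rate $O(n_0(1-x_0))$, which contributes $O(x_0(1-x_0)H)$. It remains to show that they give $FH$ a drift of $O(x_0(1+t)H)$. Their rates, divided by $1-r$, and their effects on $H$ are as follows, with $\psi=\psi(x_2)$ and $\ell=\psi'(x_2)/\psi(x_2)$.
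\[
\begin{array}{lll}
\text{Moves}&\text{Rates}&\text{Factors by which $H$ changes}\\[2pt]
1\to2,\ \ 2\to1&\frac43n_2x_1,\ \ \frac23n_2x_1&1\pm x_0\ell+O(x_0^2)\\[2pt]
1\to0,\ \ 0\to1&\frac23n_0x_1,\ \ \frac43n_0x_1&\psi^{\pm1}\\[2pt]
2\to0,\ \ 0\to2&\frac43t,\ \ \frac23t&\psi^{\pm1}(1+O(x_0))
\end{array}
\]
The moves in the first row give $F$ no drift, and simultaneous changes of $F$ and $H$ in that row contribute $O(n_22^{-n_2}x_0H)$. The moves in the second row do not change $F$. Changes of $F$ in the third row contribute $O(t2^{-n_2}H)$. All of this is $O(x_0H)$. Writing $x=x_2$ and $x_1=1-x-x_0$, the drift of $H$ itself is $O(x_0tH)$ plus $(1-r)tH$ times
\[
\tfrac23(1-x)\ell+\frac{1-x}x\Big(\tfrac23(\psi-1)+\tfrac43(\psi^{-1}-1)\Big)+\tfrac43(\psi-1)+\tfrac23(\psi^{-1}-1).
\]
Since $\ell=-\frac6{9-x^2}$, $\psi-1=-\frac{2x}{3+x}$, and $\psi^{-1}-1=\frac{2x}{3-x}$, this expression equals
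\[
\frac{-4(1-x)+4(1-x)(1+x)-4x(1-x)}{9-x^2}=0 .
\]
This proves \eqref{eq:flux}.

Finally, the last error term in \eqref{eq:flux} has expectation $o(\theta)$. To see this, write $1-x_0=x_1+x_2$. The term $x_0x_2e^{-t/2}$ is at most $1/N$ and vanishes at the corners, so its expectation is $O(\theta\log N/N)$. The term $x_0x_1e^{-t/2}[n_2\ge1]$ vanishes outside the interior, and by Lemma~\ref{lem:density} its expectation is at most
\[
C\theta^2\sum_{n_0,n_2\ge1}\frac{e^{-n_0n_2/(2N)}}{Nn_2}\le C\theta^2\sum_{n_2\ge1}\frac2{n_2^2}=O(\theta^2).
\]
Taking expectations in \eqref{eq:flux} gives $\theta_2P_1=\theta_0P_2+o(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:avg}(iii)]
By Lemma~\ref{lem:balance}(c), both $P_0$ and $P_1$ equal $(d-2)P_2+o(1)$. By Lemma~\ref{lem:density}, $P_0+P_1+P_2\ge\nu\ge c$. So $P_2$ is bounded below. By Lemma~\ref{lem:balance}(a) and (b), the margin of the alternative in $G_1$ against $\bar x$ is
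\[
\tfrac13\E_\pi(x_0-x_2)=\tfrac13(P_0-P_2)+o(1)=\tfrac{d-3}3P_2+o(1).
\]
For $d\ge4$ and large $N$, this is bounded below by a positive constant, and hence so is $\reg(\bar x)$.
\end{proof}

The last assertion of Theorem~\ref{thm:avg} follows from (ii) and \eqref{eq:hoffman} in one direction, and from (iii), applied to a subsequence, in the other.

\end{document}
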